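\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\DeclareMathOperator{\csf}{CSF}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[An averaging law for the poset CSF]{An averaging law for the chromatic \\ symmetric functions of $(3+1)$-free posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Guay-Paquet's theorem that the chromatic symmetric function of a $(3+1)$-free poset is a convex combination of those of unit interval orders. This is the step which reduces the Stanley--Stembridge conjecture to the unit interval case. By shuffling the colours on one antichain, we show that a $(3+1)$-free poset containing a copy of $(2+2)$ never gives an extreme point of the convex hull of these symmetric functions. The proof needs no structure theorem, no modular law and no change of basis.
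\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In~\cite{stanley95}, Stanley attached to each finite graph $G$ with vertex set $V$ its \emph{chromatic symmetric function}
\[
  \csf(G) = \sum_{\kappa} \mathbf{x}_\kappa,
  \qquad
  \mathbf{x}_\kappa = \prod_{v \in V} x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colourings of $G$ by positive integers. For a finite poset $P$, we write $\csf(P)$ for the chromatic symmetric function of its incomparability graph, and we call $P$ \emph{$e$-positive} if $\csf(P)$ is a nonnegative combination of the elementary symmetric functions $e_\lambda$.

A poset is \emph{$(i+j)$-free} if no induced subposet is the disjoint union of a chain with $i$ vertices and a chain with $j$ vertices. Stanley and Stembridge~\cite{stanley95, stanley-stembridge93} conjectured that $(3+1)$-free posets are $e$-positive. Guay-Paquet~\cite[Theorem~5.1]{guay-paquet13} reduced this to the posets which are also $(2+2)$-free, that is, to the \emph{unit interval orders}~\cite{scott-suppes58}. He did so by proving that, for every $(3+1)$-free poset $P$,
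\[
  \csf(P) \in \operatorname{conv}\{\,\csf(P') : \text{$P'$ is a unit interval order}\,\}.
\]
Hikita~\cite{hikita24} has since settled the conjecture, and there are other proofs~\cite{gmrww25, vailaya26}. These arguments treat unit interval orders, and rely on the reduction for the general case.

The original proof of the reduction encodes $P$ as a part listing, by means of the structure theorem of Guay-Paquet, Morales and Rowland~\cite{gmr14}. It then finds the convex combination by constructing dual bases for a space of bicoloured graphs modulo the modular law. The work closest to ours is that of Crew, Haithcock, Reynes and Spirkl~\cite[Section~5.3]{chrs24}, who avoid the structure theorem. They prove directly that each copy of $(2+2)$ lies in a homogeneous pair of cliques of the incomparability graph. They carry a relation on this pair over to the whole graph using their theory of chromatic multisymmetric functions, and check by cases that the resulting graphs again come from $(3+1)$-free posets.

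In this paper, we keep the plan of working on one pair of cliques, and give each step a proof of a few lines from the definitions. A single condition on down-sets and up-sets both produces the pair and shows that the relations across it can be changed at will (Section~\ref{sec:pairs}). The convex combination comes from comparing two random injections (Section~\ref{sec:averaging}), which replaces the modular law, the dual bases and the multisymmetric functions. Finally, we argue with extreme points, so there is no need to track what happens to the other copies of $(2+2)$ (Section~\ref{sec:consequences}). The only outside fact we use is that a polytope is the convex hull of its extreme points.

Several ingredients are borrowed. The random matching, and the convex combination it defines, are due to Guay-Paquet~\cite[Proposition~4.1]{guay-paquet13}; what we supply is a direct proof of the identity. Its coefficients are normalized hit numbers (see~\cite{cmp21} for a $q$-analogue), and our proof is close in spirit to the classical double count relating hit numbers to rook numbers~\cite{kaplansky-riordan46}. Growing and then simplifying a homogeneous pair of cliques is a familiar technique for claw-free graphs~\cite{fos11, king-reed12}. Proposition~\ref{prop:criterion} is a form of the well-known semitransitivity axiom for semiorders; compare also~\cite{skandera01}.

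\section{Splitting pairs}\label{sec:pairs}

Given a relation $<$ on a finite set $V$ of vertices, the \emph{down-set} and the \emph{up-set} of $x \in V$ are
\[
  D(x) = \{\,u : u < x\,\}, \qquad U(x) = \{\,v : x < v\,\}.
\]

\begin{proposition}\label{prop:criterion}
  An irreflexive relation on $V$ is a $(3+1)$-free partial order if and only if
  \begin{equation}\label{eq:criterion}
    D(x) \subseteq D(y) \quad\text{or}\quad U(x) \subseteq U(y)
    \qquad\text{for all $x, y \in V$.}
  \end{equation}
\end{proposition}

\begin{proof}
  Condition~\eqref{eq:criterion} forces transitivity: if $u < x < v$, then $v \in U(x) \setminus U(v)$, so $u \in D(x) \subseteq D(v)$. The condition fails exactly when there are vertices $u < x < v$ and $y$ with $u \not< y$ and $y \not< v$. In a partial order, these two non-relations say precisely that $y$ is distinct from and incomparable to each of $u$, $x$, $v$.
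\end{proof}

Say that a vertex \emph{splits a set from below} if it is less than some but not all vertices of the set, and \emph{from above} if it is greater than some but not all of them. A pair $(A, B)$ of sets of vertices in a poset is a \emph{splitting pair} if
\begin{enumerate}[(i),nosep]
  \item\label{item:same} the vertices of $A$ all have the same down-set, and the vertices of $B$ all have the same up-set; and
  \item\label{item:split} every vertex of $A$ splits $B$ from below, and every vertex of $B$ splits $A$ from above.
\end{enumerate}
The pair is \emph{closed} if, in addition,
\begin{enumerate}[(i),nosep,start=3]
  \item\label{item:closed} no vertex outside $A$ splits $B$ from below, and no vertex outside $B$ splits $A$ from above.
\end{enumerate}
All of these conditions, as well as~\eqref{eq:criterion}, are preserved by reversing the order and exchanging $A$ with $B$. We refer to this symmetry as duality.

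Note that $A$ and $B$ are antichains by~\ref*{item:same}. Also, we never have $q \leq p$ with $p \in A$ and $q \in B$, since by~\ref*{item:split} some $p' \in A$ would then satisfy $p' < q \leq p$. In particular, $A$ and $B$ are disjoint.

\begin{example}\label{ex:pair}
  Let $P$ be the $(3+1)$-free poset on $\{a, b, b', c, d, s, t\}$ generated by
  \[
    s < a < b, \qquad a < b', \qquad s < c < d, \qquad t < b, \qquad t < b', \qquad t < d.
  \]
  The splitting pair $(\{a, c\}, \{b, d\})$ is not closed, because $b'$ splits $\{a, c\}$ from above. Adding $b'$ gives the closed splitting pair $(\{a, c\}, \{b, b', d\})$.
\end{example}

\begin{proposition}\label{prop:exists}
  If $a < b$ and $c < d$ form an induced copy of $(2+2)$ in a $(3+1)$-free poset, then there is a closed splitting pair $(A, B)$ with $a, c \in A$ and $b, d \in B$.
\end{proposition}

\begin{proof}
  Neither of $U(a)$, $U(c)$ contains the other, so $D(a) = D(c)$ by~\eqref{eq:criterion}. Dually, $U(b) = U(d)$. Thus, $(\{a, c\}, \{b, d\})$ is a splitting pair. Enlarge it to a splitting pair $(A, B)$ which is maximal under inclusion.

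  Suppose $x$ splits $B$ from below, say $x < q$ and $x \not< q'$ with $q, q' \in B$. By~\ref*{item:split}, there are $p, p' \in A$ with $p \not< q$ and $p' < q'$. Then $U(p') \not\subseteq U(x)$ and $U(x) \not\subseteq U(p)$, so~\eqref{eq:criterion} gives
  \[
    D(p') \subseteq D(x) \subseteq D(p) = D(p').
  \]
  Hence $(A \cup \{x\}, B)$ is a splitting pair, and $x \in A$ by maximality. The other half of~\ref*{item:closed} is dual.
\end{proof}

A \emph{rewiring} of a poset along $(A, B)$ is any relation on the same vertices which agrees with $<$ on all ordered pairs outside $A \times B$.

\begin{proposition}\label{prop:rewire}
  Every rewiring of a $(3+1)$-free poset along a closed splitting pair $(A, B)$ is a $(3+1)$-free poset.
\end{proposition}

\begin{proof}
  A rewiring is irreflexive, so we only need to check~\eqref{eq:criterion}. Up-sets change only for vertices of $A$, and only within $B$; dually for down-sets. So if $x, y$ are both in $A$ their down-sets remain equal, and if they are both in $B$ their up-sets remain equal.

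  Otherwise, we claim that any inclusion in~\eqref{eq:criterion} which held before the rewiring still holds after it. By duality, consider $U(x) \subseteq U(y)$. Nothing changes unless exactly one of $x, y$ is in $A$. If it is $x$, then $U(y)$ meets $B$ by~\ref*{item:split}, so it contains $B$ by~\ref*{item:closed}. If it is $y$, then $U(x)$ does not contain $B$ by~\ref*{item:split}, so it is disjoint from $B$ by~\ref*{item:closed}. Either way, changing the other up-set within $B$ preserves the inclusion.
\end{proof}

\section{The averaging law}\label{sec:averaging}

The identity we need makes no use of the order, so we state it for graphs.

\begin{proposition}[averaging law]\label{prop:average}
  Let $A$ and $B$ be disjoint cliques in a graph $G$, with $\abs{A} \leq \abs{B}$, such that each vertex outside $A \cup B$ is adjacent to all or none of~$B$. For an injection $f \colon A \to B$, form $G_f$ by replacing the edges between $A$ and $B$ as follows: join $p \in A$ to all of $B$ if $p$ is adjacent to $f(p)$ in $G$, and to none of $B$ otherwise. Then, for $f$ chosen uniformly at random,
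  \[
    \csf(G) = \EE\bigl[\csf(G_f)\bigr].
  \]
\end{proposition}

\begin{proof}
  Let $H$ be $G$ with all edges between $A$ and $B$ deleted, so that $H$ is a subgraph of $G$ and of every $G_f$. Let $\sigma$ be a uniformly random permutation of $B$, extended by the identity to the other vertices. Since $\sigma$ is an automorphism of $H$, the map $\kappa \mapsto \kappa \circ \sigma$ permutes the proper colourings of $H$, and it preserves $\mathbf{x}_\kappa$. Summing over these colourings, we get
  \begin{align*}
    \csf(G) &= \sum_\kappa \Pr(\text{$\kappa \circ \sigma$ is proper for $G$}) \, \mathbf{x}_\kappa, \\
    \EE\bigl[\csf(G_f)\bigr] &= \sum_\kappa \Pr(\text{$\kappa$ is proper for $G_f$}) \, \mathbf{x}_\kappa.
  \end{align*}
  Fix $\kappa$, and let $S$ be the set of vertices of $A$ whose colour also appears in $B$. Since $A$ and $B$ are cliques, matching equal colours defines an injection $g \colon S \to B$. Call an injection $h \colon S \to B$ \emph{good} if no $p \in S$ is adjacent to $h(p)$ in $G$. Then $\kappa \circ \sigma$ is proper for $G$ exactly when $\sigma^{-1} \circ g$ is good, and $\kappa$ is proper for $G_f$ exactly when $f|_S$ is good. Both $\sigma^{-1} \circ g$ and $f|_S$ are uniformly distributed over the injections $S \to B$, so the two probabilities are equal.
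\end{proof}

\begin{example}
  The incomparability graph of $(2+2)$ is a 4-cycle. Take $A$ and $B$ to be two opposite edges. One of the two graphs $G_f$ is complete, and the other consists of two disjoint edges, so the chromatic symmetric function is
  \[
    \tfrac{1}{2} \cdot 4! \, e_4 + \tfrac{1}{2} \cdot 2! \, 2! \, e_{22} = 12 e_4 + 2 e_{22}.
  \]
\end{example}

\section{Consequences}\label{sec:consequences}

\begin{theorem}[Guay-Paquet]\label{thm:main}
  The chromatic symmetric function of a $(3+1)$-free poset with $n$ vertices is a convex combination of those of the $(3+1)$-and-$(2+2)$-free posets with $n$ vertices. In particular, $e$-positivity for $(3+1)$-and-$(2+2)$-free posets implies $e$-positivity for all $(3+1)$-free posets.
\end{theorem}

\begin{proof}
  Let $K$ be the convex hull of the finitely many points $\csf(P)$, where $P$ is $(3+1)$-free with $n$ vertices. The extreme points of $K$ are among these points, and $K$ is their convex hull. So it suffices to show that $\csf(P)$ is not extreme when $P$ contains an induced copy $a < b$, $c < d$ of $(2+2)$.

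  Take $(A, B)$ as in Proposition~\ref{prop:exists}. Reversing the order does not change $\csf(P)$, so by duality we may assume that $\abs{A} \leq \abs{B}$. A vertex outside $A \cup B$ is above all or none of $B$ by~\ref*{item:same}, and below all or none of $B$ by~\ref*{item:closed}. Thus, Proposition~\ref{prop:average} applies to the incomparability graph $G$ of $P$. For an injection $f \colon A \to B$, let $P_f$ be the rewiring in which $p \in A$ is below all of $B$ if $p < f(p)$ in $P$, and below none of $B$ otherwise. This is a $(3+1)$-free poset by Proposition~\ref{prop:rewire}, and its incomparability graph is $G_f$, since no vertex of $B$ is below a vertex of $A$. Hence, $\csf(P)$ is the average of the points $\csf(P_f) \in K$.

  These points are not all equal. Indeed, choose $f$ with $f(a) = b$ and $f(c) = d$, and let $f'$ be obtained by exchanging these two values. Then $P_f$ has $2\abs{B}$ more comparable pairs than $P_{f'}$, and each comparable pair contributes $(n-2)!$ to the coefficient of $x_1^2 x_2 \cdots x_{n-1}$. So $\csf(P)$ is not an extreme point of $K$.
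\end{proof}

\begin{example}
  For the poset and the closed pair of Example~\ref{ex:pair}, write $P_T$ for the rewiring in which the vertices of $T \subseteq \{a, c\}$ are below all of $\{b, b', d\}$, and those of $\{a, c\} \setminus T$ are below none. The six injections give $T = \{a, c\}$, $T = \{a\}$ and $T = \varnothing$ twice each, so
  \[
    \csf(P) = \tfrac{1}{3} \csf(P_{\{a,c\}}) + \tfrac{1}{3} \csf(P_{\{a\}}) + \tfrac{1}{3} \csf(P_\varnothing).
  \]
  All three posets on the right are unit interval orders.
\end{example}

\begin{remark}
  The proof also gives a procedure for finding the convex combination, with rational coefficients: replace $P$ by the average of the $P_f$, and repeat on each term which still contains $(2+2)$. To see that this stops, count the pairs of vertices whose up-sets are not nested, and add the corresponding count for down-sets. This total is unchanged by duality. By the proof of Proposition~\ref{prop:rewire}, nested up-sets stay nested unless both vertices are in $A$, and nested down-sets stay nested unless both vertices are in $B$. In $P_f$, condition~\ref*{item:closed} and the construction show that the vertices of $A$ have nested up-sets and that the vertices of $B$ have equal down-sets. Since $U(a)$ and $U(c)$ were not nested in $P$, the total strictly decreases.
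\end{remark}

The averaging law also recovers the other theorem of~\cite{guay-paquet13}, which goes back to~\cite[Corollary~3.6]{stanley95}. The induction below is Guay-Paquet's, phrased in terms of cliques.

\begin{theorem}
  A poset with no chain of three vertices is $e$-positive.
\end{theorem}

\begin{proof}
  The minimal vertices form an antichain, and so do the others. Thus, it suffices to treat a graph $G$ whose vertex set is the disjoint union of two cliques $A$ and $B$ with $\abs{A} \leq \abs{B}$. We use induction on $\abs{A}$ and Proposition~\ref{prop:average}. If $G_f$ has no edges between $A$ and $B$, as is always the case when $A$ is empty, then
  \[
    \csf(G_f) = \abs{A}! \, \abs{B}! \cdot e_{\abs{A}} e_{\abs{B}}.
  \]
  Otherwise, some $p \in A$ is adjacent to all of $B$ in $G_f$, and the induction hypothesis applies to $G_f$ with the cliques $A \setminus \{p\}$ and $B \cup \{p\}$.
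\end{proof}

\begin{thebibliography}{99}

\bibitem{cmp21}
L.~Colmenarejo, A.~H. Morales, and G.~Panova.
Chromatic symmetric functions of Dyck paths and $q$-rook theory.
arXiv:2104.07599, 2021.

\bibitem{chrs24}
L.~Crew, E.~Haithcock, J.~Reynes, and S.~Spirkl.
Homogeneous sets in graphs and a chromatic multisymmetric function.
\emph{Adv. in Appl. Math.}, article 102718, 2024. arXiv:2209.14176.

\bibitem{fos11}
Y.~Faenza, G.~Oriolo, and C.~Snels.
A fast algorithm to remove proper and homogenous pairs of cliques (while preserving some graph invariants).
arXiv:1103.2601, 2011.

\bibitem{gmrww25}
S.~T. Griffin, A.~Mellit, M.~Romero, K.~Weigl, and J.~J. Wen.
On Macdonald expansions of $q$-chromatic symmetric functions and the Stanley--Stembridge conjecture.
Preprint, 2025.

\bibitem{guay-paquet13}
M.~Guay-Paquet.
A modular relation for the chromatic symmetric functions of $(3+1)$-free posets.
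arXiv:1306.2400, 2013.

\bibitem{gmr14}
M.~Guay-Paquet, A.~H. Morales, and E.~Rowland.
Structure and enumeration of $(3+1)$-free posets.
\emph{Ann. Comb.}, 18:645--674, 2014. arXiv:1303.3652.

\bibitem{hikita24}
T.~Hikita.
A proof of the Stanley--Stembridge conjecture.
arXiv:2410.12758, 2024.

\bibitem{kaplansky-riordan46}
I.~Kaplansky and J.~Riordan.
The problem of the rooks and its applications.
\emph{Duke Math. J.}, 13:259--268, 1946.

\bibitem{king-reed12}
A.~D. King and B.~A. Reed.
Claw-free graphs, skeletal graphs, and a stronger conjecture on $\omega$, $\Delta$, and $\chi$.
arXiv:1212.3036, 2012.

\bibitem{scott-suppes58}
D.~Scott and P.~Suppes.
Foundational aspects of theories of measurement.
\emph{J. Symbolic Logic}, 23:113--128, 1958.

\bibitem{skandera01}
M.~Skandera.
A characterization of $(3+1)$-free posets.
\emph{J. Combin. Theory Ser. A}, 93:231--241, 2001.

\bibitem{stanley95}
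R.~P. Stanley.
A symmetric function generalization of the chromatic polynomial of a graph.
\emph{Adv. Math.}, 111:166--194, 1995.

\bibitem{stanley-stembridge93}
R.~P. Stanley and J.~R. Stembridge.
On immanants of Jacobi--Trudi matrices and permutations with restricted position.
\emph{J. Combin. Theory Ser. A}, 62:261--279, 1993.

\bibitem{vailaya26}
A.~Vailaya.
Proper circular arc graphs are $e$-positive.
arXiv:2609.33124, 2026.

\end{thebibliography}

\end{document}
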